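# Fractional exclusion statistics with constant parameters in general systems with interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that a Bose or Fermi system with any density of states and any stable interaction $V_{ij}n_in_j$ has, to any prescribed accuracy, the thermodynamics of an ideal gas with fractional exclusion statistics whose parameters depend neither on the populations nor on the temperature. The free energy of every non-equilibrium population can also be reproduced if and only if the temperature is not below an explicit threshold, which vanishes for positive semidefinite interactions. For Thomas–Fermi gases in two or more dimensions I give a simpler ideal gas, with parameters linear in the interaction. It is exact, also in the Bose-condensed phase, if the interaction obeys the maximum principle of potential theory. In three dimensions this condition is also necessary.

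## 1. Introduction

In Haldane's fractional exclusion statistics (FES) [1], the number of states available to a species depends linearly on the numbers of particles of all species. The coefficients are constants. Together with the quasiparticle spectrum they therefore fix the thermodynamics at all temperatures and densities, as Wu [2] and Isakov [3] showed. Such constants are known for special systems, among them Bethe ansatz gases [4], two-dimensional mean-field gases with contact interaction [5, 6] and Ising chains [7].

Murthy and Shankar [8] obtained them for a constant density of states (DOS) and a constant interaction. Isakov and Mashkevich [9] studied several species of constant DOS, for which a symmetric statistics matrix changes only the second virial coefficients.

Anghel [10] considered an arbitrary DOS, $\sigma(\epsilon)$, and the energy

$$E=\sum_i\epsilon_in_i+\frac12\sum_{ij}V_{ij}n_in_j .\tag{1}$$

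He used the quasiparticle energies $\tilde\epsilon_i=\epsilon_i+\sum_{j<i}V_{ij}n_j$, assumed that $\tilde\epsilon(\epsilon)$ is invertible, and took intervals of $\tilde\epsilon$ as species. The mutual parameters came out proportional to the dimension of the affected subspace, as he had conjectured [11] (see also [12]). Anghel, Nemnes and Gulminelli [13] extended the method to Thomas–Fermi gases in any dimension and checked that the mean-field populations solve the FES equations.

In these works the parameters are derivatives evaluated in a given configuration. Already for bosons with $V_{ij}=V$, the direct parameter is

$$\alpha_{\tilde\epsilon\tilde\epsilon}=V\sigma(\tilde\epsilon-VN_<),\tag{2}$$

where $N_<$ is the number of particles below $\tilde\epsilon$. Unless $\sigma$ is constant, it changes with the populations, and hence with the temperature and the chemical potential. Haldane's linear law then holds only for small variations around one state.

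In this paper I will obtain constant parameters for the general model (1), without any invertibility assumption, and determine exactly when they can reproduce its whole free energy function. I will then treat the gases of Ref. [13], for which a more economical description exists.

## 2. Constant FES parameters in systems with interaction

Let $\Omega$ be the volume and $T>0$ the temperature ($k_B=1$). By an *ideal FES gas* I mean a set of species $I$, with particle numbers $N_I$, for which

$$D_I=G_I-\sum_J\alpha_{IJ}N_J,\qquad E=E_0+\sum_Ie_IN_I,\qquad W=\prod_I\binom{N_I+D_I}{N_I}.\tag{3}$$

Here $D_I+1$ is Haldane's Bose dimension and $W$ is the number of states. A configuration is *admissible* if all $D_I\ge0$; otherwise $W=0$. The numbers $G_I/\Omega$, $E_0/\Omega$, $e_I$ and $\alpha_{IJ}$ must be constants.

By Stirling's formula, $\ln W=\sum_Ih(N_I,D_I)+O(\ln\Omega)$, where

$$h(N,D)=(N+D)\ln(N+D)-N\ln N-D\ln D .$$

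Since $h=\inf_{0<t<1}[-N\ln t-D\ln(1-t)]$, this function is concave and homogeneous of degree one. As in Ref. [2], the thermodynamics is given by the largest term of the partition function.

I coarse-grain the model (1) into finitely many cells $a$, cutting the spectrum at an arbitrarily high energy. The cells may resolve any quantum numbers. Cell $a$ has $G_a=\Omega\sigma_a$ states of energy $\epsilon_a$ and contains $N_a=G_an_a$ particles. Between cells $a$ and $b$ the interaction is $V_{ij}=v_{ab}/\Omega$, with $v_{ab}=v_{ba}$. I write

$$\langle n,n'\rangle=\sum_a\sigma_an_an'_a,\qquad (vn)_a=\sum_bv_{ab}\sigma_bn_b,\qquad \bar\sigma=\sum_a\sigma_a ,$$

so that $v$ is self-adjoint. Let $g=0$ for bosons and $g=1$ for fermions, and let $s(n)=h(n,1-gn)$ be the entropy per state. The free energy per unit volume and the pressure are

$$f(n)=\langle\epsilon,n\rangle+\tfrac12\langle n,vn\rangle-T\sum_a\sigma_as(n_a),\qquad P(\mu)=\sup_n\,[\langle\mu,n\rangle-f(n)].\tag{4}$$

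The chemical potential may depend on the cell, which allows for external fields. The pressure describes equilibrium, whereas $f$ gives the exponential weight of every population profile.

**The obstruction.** Consider any ideal FES gas in which the $N_a$ are linear functions of the $N_I$. Let $f_{\rm id}(n)$ be the infimum of $(E-T\sum_Ih)/\Omega$ over the admissible configurations with given $N_a$, and define $P_{\rm id}$ from it as in (4). The admissible set is convex, $E$ and $D_I$ are affine, and $h$ is concave. Therefore $f_{\rm id}$ is convex, and so is any pointwise limit of such functions.

The Hessian of $f$ is $v+T\,{\rm diag}\{1/[n_a(1\mp n_a)]\}$, where upper signs refer to fermions. For fermions the second term is smallest, and equal to $4T$, when all $n_a=1/2$. For bosons it tends to zero at large $n_a$. Put

$$\kappa=\max\{0,-\lambda_{\min}(v)\},$$

where $\lambda_{\min}$ is the lowest eigenvalue. Then $f$ is convex if and only if $T\ge T_*$, with

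$$T_*=\begin{cases}\kappa/4&\text{for fermions},\\ 0&\text{for bosons with }\kappa=0,\\ \infty&\text{for bosons with }\kappa>0.\end{cases}\tag{5}$$

Below $T_*$, no sequence of ideal FES gases can reproduce $f$. I now construct one that does so at all $T\ge T_*$.

**The species and their parameters.** Define

$$K=(v+\kappa)^{1/2}-\kappa^{1/2},\qquad\text{so that}\qquad K^2+2\sqrt\kappa\,K=v,\tag{6}$$

and write $(Kn)_a=\sum_bK_{ab}\sigma_bn_b$. Choose $A>0$ such that $|(Kn)_a|\le A$ for all $a$. For fermions one $A$ serves for all profiles; for bosons it serves for any given bounded set of profiles.

I split each cell into sublevels $k=-m,\dots,m$ and put $u_k=kA/m$. Sublevel $k$ has a variable number of states, $M_{ak}$. There are two kinds of species.

- The particles on sublevel $k$ form the species $(a,k)$. Their number is $N_{ak}$, with $\sum_kN_{ak}=N_a$. Their energy is $\epsilon_a+\sqrt\kappa\,u_k$, and $D_{ak}=M_{ak}-gN_{ak}$.
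- For $|k|<m$, $M_{ak}$ is itself the population of a *neutral* species, that is, one which does not contribute to $N_a$. It has energy $(u_k^2-A^2)/2$ and $D\equiv0$, so its factor in $W$ is one.

The neutral species resemble the "hosts" of Ref. [7], and the grid $u_k$ is the usual device of piecewise linear programming [14].

To the two outer sublevels I assign

$$M_{a,\pm m}=\frac{G_a}2-\sum_{|k|<m}\frac{1\pm k/m}{2}M_{ak}\pm\frac{\sigma_a}{2A}\sum_bK_{ab}N_b ,\tag{7}$$

and I take $E_0=\Omega\bar\sigma A^2/2$. This is a gas of the form (3), with $4m$ species per cell. In its vacuum, $G_{ak}=G_a/2$ for $|k|=m$ and $G_{ak}=0$ otherwise. The direct and mutual parameters of the particles are

$$\alpha_{(a,k),(b,l)}=g\,\delta_{ab}\delta_{kl}-G_{ak}\,\frac{u_kK_{ab}}{A^2\Omega}.\tag{8}$$

A neutral quasiparticle acts only in its own cell, with the parameter $-1$ on $(a,k)$ and $(1\pm k/m)/2$ on $(a,\pm m)$.

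The mutual term in (8) is proportional to the vacuum dimension of the species on which it acts, and $K_{ab}$ contains no hidden dependence on the cell size. Indeed, $\sqrt{\lambda+\kappa}-\sqrt\kappa$ vanishes at $\lambda=0$, so $K$ is a polynomial in $v$ without constant term. Subdividing a cell adds only zero eigenvalues and leaves the kernels of the powers of $v$ unchanged.

**The free energy.** Equation (7) is equivalent to

$$\sum_kM_{ak}=G_a,\qquad\sum_ku_kM_{ak}=G_a(Kn)_a,\tag{9}$$

where the sums include $k=\pm m$. By the first relation, the energy of the ideal gas is

$$E=\sum_{a,k}\left[(\epsilon_a+\sqrt\kappa\,u_k)N_{ak}+\tfrac12u_k^2M_{ak}\right].$$

Cell $a$ thus contributes $\epsilon_aN_a+C_a$ to $E-T\sum h$, with

$$C_a=\sum_k\left[\sqrt\kappa\,u_kN_{ak}+\tfrac12u_k^2M_{ak}-Th(N_{ak},M_{ak}-gN_{ak})\right].$$

A term with $M_{ak}>0$ equals $M_{ak}\psi(N_{ak}/M_{ak},u_k)$, where

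$$\psi(\nu,u)=\tfrac12(u+\sqrt\kappa\,\nu)^2+\left[-Ts(\nu)-\tfrac12\kappa\nu^2\right].$$

Equation (6) gives the identity

$$\langle\epsilon,n\rangle+\sum_a\sigma_a\,\psi\big(n_a,(Kn)_a\big)=f(n).\tag{10}$$

Now let $T\ge T_*$. For fermions the square bracket in $\psi$ has second derivative at least $4T-\kappa\ge0$, so $\psi$ is jointly convex. Sublevels without states contain no fermions. Jensen's inequality with the weights $M_{ak}/G_a$, together with (9), gives

$$C_a\ge G_a\,\psi\big(n_a,(Kn)_a\big).\tag{11}$$

For bosons $\kappa=0$. Then (11) follows from Jensen's inequality for $u^2$ and from $\sum_kh(N_{ak},M_{ak})\le h(N_a,G_a)$. In both cases $f_{\rm id}\ge f$ for every profile.

For the opposite bound, I put all the states of cell $a$ on two adjacent sublevels enclosing $(Kn)_a$, in the proportions required by (9). I fill both with the population $n_a$. This configuration is admissible, and it exceeds the right side of (11) by $G_a/2$ times the variance of $u$. That variance is at most $A^2/4m^2$, so

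$$0\le f_{\rm id}(n)-f(n)\le\frac{\bar\sigma A^2}{8m^2}.\tag{12}$$

The same bounds hold for the exact count (3), up to $O(\ln\Omega/\Omega)$, provided that $n_a<1$ for fermions. Rounding the neutral populations down only increases $M_{a,\pm m}$. The particles can then be distributed in integers with changes of order one. Finally, only polynomially many configurations have given $N_a$. I have thus proved the following.

**Result A.** *For any DOS and any interaction, ideal FES gases can approximate the function $f$ arbitrarily well if and only if $T\ge T_*$. At all these temperatures the same gas, (7)–(8), satisfies (12).*

In particular, a positive semidefinite interaction is covered at every temperature.

**Equilibrium below $T_*$.** The obstruction does not apply to the pressure. To reproduce it, I linearize the attractive part of the interaction, as in the approximating Hamiltonian method [15].

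For bosons I assume stability, meaning $\langle n,vn\rangle>0$ for all nonzero $n\ge0$, and I let $T$ and $\mu$ vary in a bounded range. The maximizers in (4) then lie in a compact set, because the interaction grows quadratically. For fermions this is always so.

Write $v=v_+-v_-$, with $v_\pm$ positive semidefinite. Given $\eta>0$, choose profiles $n^0,\dots,n^J$ such that each $n$ in the compact set has $\frac12\langle n-n^j,v_-(n-n^j)\rangle\le\eta$ for some $j$. The function

$$f^j(n)=f(n)+\tfrac12\langle n-n^j,v_-(n-n^j)\rangle$$

is, up to a constant, of the form (4) with energies $\epsilon-v_-n^j$ and interaction $v_+$. Result A represents it by an ideal gas at all temperatures. Let $P_j$ be the pressure of that gas.

Now I place these gases side by side, in volumes $\Omega_j$. I take $\Omega_1,\dots,\Omega_J$ to be the populations of further neutral species with $D\equiv0$, and put $\Omega_0=\Omega-\sum_{j\ge1}\Omega_j$. The volume enters (7) and the energy only through $G_a$ and $E_0$, which are linear in it. The composite is therefore again of the form (3).

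By (9), admissibility implies $\Omega_0\ge0$. A gas of zero volume contains no particles. This is clear for fermions. For bosons, (7) gives $\sum_bK_{ab}N_b=0$ with $K=v_+^{1/2}$, and stability then forces all $N_b=0$. By homogeneity, the pressure of the composite is $\max_jP_j$.

Since $f^j\ge f$, every $P_j\le P$. Conversely, I evaluate (12) at a maximizer of (4), with the appropriate $j$. This gives

$$0\le P-P_{\rm id}\le\eta+\frac{\bar\sigma A^2}{8m^2}.\tag{13}$$

**Result B.** *For any DOS, any interaction (stable, in the case of bosons) and any accuracy, there is one ideal FES gas, with finitely many species, whose pressure equals that of the interacting system to that accuracy. This holds for all $T$ and $\mu$ for fermions, and on any prescribed bounded range for bosons.*

Both pressures are convex in $(T,\mu)$. Hence the equilibrium populations and the entropy also converge, wherever $P$ is differentiable.

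**Thomas–Fermi gases.** The gases above contain neutral species, and at equilibrium many of their sublevels have no states. Wu's stationarity equations must then be supplemented by the constraints $D_I\ge0$. For the systems of Ref. [13] both features can often be avoided.

Let $x$ label finitely many cells in position space, and let $\Omega\sigma_x(t)$ be the DOS of cell $x$ at kinetic energy $t\ge0$. No energy cutoff is needed now. I assume that $\sigma_x$ is positive for $t>0$, nondecreasing and polynomially bounded, as it is for free particles in two or more dimensions.

The interaction is $V_{ij}=U_{xy}/\Omega$. I take it to be repulsive, in the sense that $U$ is positive semidefinite, $U_{xy}\ge0$ and $U_{xx}>0$. An arbitrary external potential is included in $\mu_x$. From here on, products of matrices and vectors carry no weights. The pressure is

$$P(\mu)=\max_{\rho\ge0}\Big[\mu\cdot\rho-\tfrac12\rho\cdot U\rho-\sum_xF_x(\rho_x)\Big],\tag{14}$$

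where $\rho_x=N_x/\Omega$ and $\Omega F_x$ is the free energy of the noninteracting gas in cell $x$.

Let $p(z)=\sup_n[zn+Ts(n)]=\pm T\ln(1\pm e^{z/T})$, so that $p'$ is the Fermi or Bose distribution. I write $\sigma_x(t)=\int_{[0,t]}d\sigma_x(w)$, which decomposes the spectrum into bands of constant DOS with thresholds $w$. The density of the noninteracting gas is then

$$r_x(\zeta)=\int_0^\infty\sigma_x(t)\,p'(\zeta-t)\,dt=\int p(\zeta-w)\,d\sigma_x(w).\tag{15}$$

A maximizer $\rho(\mu)$ of (14) satisfies

$$\zeta=\mu-U\rho,\qquad\rho_x=r_x(\zeta_x),\tag{16}$$

except that in a Bose-condensed cell $\zeta_x=0$ and $\rho_x\ge r_x(0)$.

The function $P$ is convex, with subgradient $\rho$, and it lies between zero and the noninteracting pressure. It therefore tends to zero when all $\mu_x$ are lowered by $\tau\to\infty$, and

$$P(\mu)=\int_0^\infty\sum_x\rho_x(\mu-\tau)\,d\tau .\tag{17}$$

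As species I take the elements $I=(x,w,\tau)$, where $\tau\ge0$ is the energy above the band threshold. With $J=(y,w',\tau')$, I set $E_0=0$ and

$$e_I=w+\tau,\qquad G_I=\Omega\,d\sigma_x(w)\,d\tau,\qquad\alpha_{IJ}=g\,\delta_{IJ}+G_I\,\frac{U_{xy}}{\Omega}\,\frac{\delta_{\tau\tau'}}{d\tau}.\tag{18}$$

Every quasiparticle now counts as one particle, and the vacuum spectrum is the free one. The mutual parameters are constant, linear in $U$, and proportional to $G_I$ within each layer $d\tau$. For a constant DOS only $w=0$ occurs, and (18) reduces to the matrices of Refs. [8, 9] and to Eq. (14a) of Ref. [13].

Put

$$\nu_x(w)=N_I/G_I,\qquad q_x=\int\nu_x\,d\sigma_x,\qquad\theta_x=1-(Uq)_x .$$

Then $D_I/G_I=\theta_x-g\nu_x$. Different layers are independent, so in the quasicontinuous limit

$$P_{\rm id}(\mu)=\int_0^\infty\pi(\mu-\tau)\,d\tau ,\tag{19}$$

where $\pi(\xi)$ is the supremum, over admissible $\nu$, of

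$$\Phi=\sum_x\int\left[Th(\nu_x,\theta_x-g\nu_x)+(\xi_x-w)\nu_x\right]d\sigma_x(w).$$

To compare (19) with (17), take $\rho$ and $\zeta$ at the chemical potential $\xi$. Substituting $\xi=\zeta+U\rho$ and using $q\cdot U\rho=\sum_x\rho_x(1-\theta_x)$, I get

$$\Phi=\sum_x(\rho_x-B_x),\qquad B_x=\theta_x\rho_x-\int\left[Th(\nu_x,\theta_x-g\nu_x)+(\zeta_x-w)\nu_x\right]d\sigma_x .\tag{20}$$

If $\theta_x>0$, homogeneity bounds the integrand by $\theta_xp(\zeta_x-w)$. If $\theta_x=0$, the integrand is nonpositive, because $\nu_x=0$ for fermions and $\zeta_x\le0$ for bosons. By (15) and (16), $B_x\ge0$ in both cases, and so

$$\pi(\xi)\le\sum_x\rho_x(\xi).\tag{21}$$

Without condensation, all $B_x$ vanish for $\nu_x=\theta_x\,p'(\zeta_x-w)$. Then $q_x=\chi_x\theta_x$ with $\chi_x=r_x'(\zeta_x)$, and the definition of $\theta$ becomes

$$(1+U\chi)\,\theta=\mathbf 1,\qquad\chi={\rm diag}(\chi_x),\tag{22}$$

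where $\mathbf 1$ is the vector of ones. Equations (16) and (22) are Wu's equations for the gas (18). The matrix $1+U\chi$ is invertible for every $\chi\ge0$, since its determinant is that of $1+\chi^{1/2}U\chi^{1/2}$. The solution is admissible only if $\theta\ge0$, and this is what remains to be examined.

**Positivity and the maximum principle.** The matrix $U$ obeys Frostman's *maximum principle* [16] if, for every nonzero $q\ge0$, the potential $Uq$ attains its maximum on the support of $q$. This holds if and only if the solution of (22) is nonnegative for every positive diagonal $\chi$. The proof uses classical arguments of potential theory [17], which I give for completeness.

Assume first the maximum principle. Let $q$ minimize $\frac12q\cdot(\chi^{-1}+U)q-\sum_xq_x$ over $q\ge0$. Then

$$q_x/\chi_x+(Uq)_x\ge1,$$

with equality where $q_x>0$. Thus $q\ne0$, and $Uq<1$ on its support, hence everywhere. The inequality now forces $q_x>0$ for all $x$, so $\theta=\chi^{-1}q>0$ solves (22).

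Conversely, assume that $\theta\ge0$ always, and put $U'_{xy}=U_{xy}+\eta\delta_{xy}$ with $\eta>0$. For a set $S$ of cells, let $\chi$ tend to $1/\eta$ on $S$ and to zero elsewhere. Then $\lambda=\chi\theta\ge0$ is supported in $S$. By (22), $U'\lambda=1$ on $S$ and $U'\lambda\le1$ everywhere.

Fix a nonzero $q\ge0$ and a cell $x$, and let $c>0$ be the maximum of $U'q$ on the support of $q$. Let $b$ minimize $\frac12b\cdot U'b-(U'b)_x$ over the vectors $b\ge0$ that vanish outside that support. Then $(U'b)_y\ge U'_{yx}$ on the support of $q$, with equality on the support $S$ of $b$. With the $\lambda$ belonging to this $S$,

$$\sum_yb_y=\lambda\cdot U'b=(U'\lambda)_x\le1,\qquad (U'q)_x\le q\cdot U'b=b\cdot U'q\le c .$$

Letting $\eta\to0$ gives the maximum principle for $U$.

Under the maximum principle, then, (21) is an equality if there is no condensate. It remains one if there is. In each cell with $\zeta_x=0$, I take $\nu_x/\theta_x$ constant on $0\le w\le\eta$ and zero elsewhere, normalized so that $q_x=\theta_x/\eta$. Equation (22), with $\chi_x=1/\eta$ in these cells, still has a positive solution, and it gives $\theta_x(1+U_{xx}/\eta)\le1$. Since $h\ge0$,

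$$B_x\le\theta_x(\rho_x+1)\le\frac{\rho_x+1}{1+U_{xx}/\eta},$$

which tends to zero with $\eta$. In the other cells $B_x=0$. Equations (17) and (19) now give $P_{\rm id}=P$.

Suppose, on the contrary, that the maximum principle fails, so that $\theta_x<0$ for some $\chi$ and $x$. In three dimensions, where $\sigma_y\propto\sqrt t$, each $r_y'$ takes every positive value, for fermions and for uncondensed bosons. I can therefore choose $\zeta$ with $r'(\zeta)=\chi$ and put $\xi=\zeta+Ur(\zeta)$.

Near this $\xi$, (16) has a smooth solution, which is the maximizer of (14) by concavity. Its derivative is the symmetric matrix $\partial\rho/\partial\xi=(\chi^{-1}+U)^{-1}$, so

$$\frac{\partial}{\partial\xi_x}\sum_y\rho_y=\chi_x\theta_x<0 .$$

But $\pi$ is nondecreasing in $\xi_x$. If $\xi'$ is obtained by slightly raising $\xi_x$, (21) gives

$$\pi(\xi)\le\pi(\xi')\le\sum_y\rho_y(\xi')<\sum_y\rho_y(\xi).$$

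The same argument applies throughout a neighbourhood of $\xi$. Hence $P_{\rm id}(\xi)<P(\xi)$.

**Result C.** *If the repulsive interaction $U$ obeys the maximum principle, the ideal gas (18) has exactly the pressure of the Thomas–Fermi gas at every temperature, chemical potential and external potential, including the Bose-condensed phase. In three dimensions, equality for all $\mu$ at a single temperature implies the maximum principle.*

Constant and contact interactions clearly obey the principle. So do the lattice Coulomb and Yukawa potentials with grounded walls, by the maximum principle for the discrete Laplacian, and so do their restrictions to a plane. For example, the three-dimensional mean-field Bose gas, for which (2) depends on the populations, is exactly an ideal FES gas on both sides of its transition.

A Gaussian potential on a fine lattice violates the principle, because two nearby equal charges produce a maximum between them. It is positive semidefinite, however, and is covered by Result A at every temperature.

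## 3. Conclusions

The population dependence of the FES parameters in Refs. [10, 13] comes from the choice of species. With other species, Haldane's linear law holds for all admissible configurations, and constant parameters reproduce the equilibrium thermodynamics of any stable system of the form (1) to any accuracy. They can reproduce the free energy of all population profiles precisely when $T\ge T_*$. Anghel's proportionality of the mutual parameters to the dimension of the affected subspace persists, in (8) and (18), with constant coefficients.

For repulsive Thomas–Fermi gases in two or more dimensions, the maximum principle guarantees an exact description with no auxiliary species, and it holds for contact, Coulomb and Yukawa forces. Like the earlier results, all of these concern energies that are diagonal in the occupation numbers.
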